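# The Donoho–Tanner thresholds from a chi-square comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho and Tanner proved that under a Gaussian projection from $\mathbb R^N$ to $\mathbb R^n$, with $N/n$ large, the simplex and the cross-polytope keep most faces up to dimension $n/(2\log(N/n))$ and all faces up to dimension $n/(2e\log(N/n))$. We give a short elementary proof of their theorem, including the converses and non-proportional growth. It rests on one estimate: the probability of losing a given face lies between two chi-square probabilities. In a supplement we show that the constant $2e$ is sharp with high probability, and not only in expectation.

## 1. Introduction

Let $A$ be an $n\times N$ matrix with independent standard Gaussian entries and columns $a_1,\dots,a_N$. Let $Q$ be the simplex $\operatorname{conv}(e_1,\dots,e_N)$ or the cross-polytope $\operatorname{conv}(\pm e_1,\dots,\pm e_N)$. Superscripts $+$ and $\pm$ distinguish the two cases. Write $f_j$ for the number of $j$-dimensional faces.

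### The theorem

Let $n\to\infty$ with $n/N\to\delta\in(0,1)$. Following [7, §1.3], the *weak threshold* $\rho_W(\delta)$ is the value of $\rho$ below which
$$\mathbb E f_j(AQ)=(1-o(1))\,f_j(Q)\qquad(0\le j<\rho n),$$
and above which a non-vanishing fraction of faces is lost for some $j<\rho n$. The *strong threshold* $\rho_S(\delta)$ is the value below which
$$f_j(Q)-\mathbb E f_j(AQ)\to0\qquad(0\le j<\rho n),$$
and above which this difference tends to infinity for some $j<\rho n$.

**Theorem A (Donoho–Tanner [7, §§1.4–1.5]).**

1. *As $\delta\to0$,*
$$\rho_W^+(\delta)\sim\rho_W^\pm(\delta)\sim\frac1{2|\log\delta|},\qquad \rho_S^+(\delta)\sim\frac1{2e|\log(2\sqrt\pi\,\delta)|},\qquad \rho_S^\pm(\delta)\sim\frac1{2e|\log(\sqrt\pi\,\delta)|}.$$
2. *Suppose $N/n\to\infty$ and $\log N=o(n)$. Fix $\varepsilon>0$ and let $\rho$ be one of the four thresholds. Then the corresponding survival statement holds for $0\le j<(1-\varepsilon)\rho(n/N)\,n$. For the strong thresholds, $f_j(AQ)=f_j(Q)$ for all these $j$ with overwhelming probability.*

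Here $\sim$ means that the ratio tends to 1, so the constants inside the logarithms do not affect the statement.

### Previous proofs

The proof in [7] builds on Vershik–Sporyshev [22], Donoho [5] and Donoho–Tanner [6]. It starts from the Affentranger–Schneider formula, which expresses the expected loss as a sum of products of internal and external angles. It then needs expansions of implicitly defined exponents, their maximization over two parameters, uniform remainder estimates, and a complex saddle-point argument for the converses.

Shorter proofs are known for the weak thresholds. Stojnic [20] and Chandrasekaran–Recht–Parrilo–Willsky [4] use Gordon's comparison inequality. Amelunxen–Lotz–McCoy–Tropp [1] obtain both directions, for every $\delta$, from the conic kinematic formula and concentration of intrinsic volumes. The elementary dual-certificate proofs [2, 3] have $\log N$ in place of $\log(N/n)$.

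For the strong threshold, the known short proofs use Gordon's inequality and lose the constant. Rudelson–Vershynin [19] obtain $6+4\sqrt2$ and Foucart–Rauhut [10, Ch. 9] obtain $8$, in place of $2e\approx5.44$. Stojnic's refinement [21] gives variational bounds that are evaluated numerically. The proofs of the constant $2e$ that I know, including the finite-size version [8], all go through the angle sums.

### What is new

From now on $k$ is the number of *vertices* of a face, and $1\le k<n<N$. Put
$$f=f_{k-1}(Q),\qquad \Delta=f-\mathbb E f_{k-1}(AQ),\qquad p=\Delta/f.$$
Thus $f$ is $\binom Nk$ or $2^k\binom Nk$. Let $g$ be a standard normal variable, $\varphi$ its density, and $q(h)=\mathbb P(|g|>h)$.

**Theorem 1 (chi-square comparison).** *Let $d=n-k+1$ and $M=N-k$. For every $r\ge0$,*
$$\bigl(1-2^de^{-Mq(r)/8}\bigr)\,\mathbb P(\chi_d^2\le kr^2)\ \le\ p^+\ \le\ p^\pm\ \le\ \mathbb P\Bigl(\chi_d^2\le k\bigl(2\log\tfrac Md+5\bigr)\Bigr).$$

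This gives a uniform version of Theorem A, with no assumption on how fast $N$ grows. Set
$$L=\log(N/n),\qquad t=2kL/n.$$

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there are $c,C>0$ such that the following hold for both polytopes whenever $n\ge C$ and $N\ge Cn$.*

- (a) *If $t\le1-\varepsilon$, then $p\le e^{-cn}$.*
- (b) *If $t\ge1+\varepsilon$, then $p\ge1-e^{-cn}$.*
- (c) *If $t\le(1-\varepsilon)/e$, then $\Delta\le e^{-cn}$.*
- (d) *If $t\ge(1+\varepsilon)/e$, then $\Delta\ge e^{cn}$.*

The argument runs as follows. A face is lost exactly when a Gaussian point falls in an independent Gaussian polytope. That polytope contains, with high probability, any given point of norm slightly below $\sqrt{2L}$. Its expected volume is at most that of a ball of radius slightly above $\sqrt{2L}$. *Among sets of a given volume, the centred ball has the largest Gaussian measure.* Hence for $t<1$,
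$$p\approx\mathbb P(\chi_n^2\le tn)\approx(te^{1-t})^{n/2}.$$
There are about $e^{tn/2}$ faces, so $\Delta\approx(et)^{n/2}$. This explains both thresholds, $t=1$ and $t=1/e$.

The three lemmas below have precedents, credited where they appear. The new step is the comparison with a ball through the expected volume, which keeps the exact exponent. No angle sums, kinematic formulas or Gaussian process comparisons are needed.

Sections 2 and 3 contain the whole proof of Theorem A. Apart from elementary properties of Gaussian vectors and polytopes, they use two classical facts.

**Wendel's formula [23].** For $m\ge1$ independent standard Gaussian points in $\mathbb R^D$, the origin lies outside their convex hull with probability $2^{1-m}\sum_{i=0}^{D-1}\binom{m-1}i$.

**Chi-square tails (Cramér–Chernoff).** Let $G_m(u)=\mathbb P(\chi_m^2\le um)$. For fixed $u$, as $m\to\infty$,
$$G_m(u)=(ue^{1-u})^{m/2}e^{o(m)}\quad(0<u<1),\qquad 1-G_m(u)\le(ue^{1-u})^{m/2}\quad(u>1).\tag{1}$$
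Note that $ue^{1-u}<1$ for $u\ne1$.

## 2. Proof of Theorem 1

Let $b_1,\dots,b_M,Z$ be independent standard Gaussian vectors in $\mathbb R^d$. Here $M\ge d\ge2$. Put
$$X=Z/\sqrt k,\qquad K^+=\operatorname{conv}(b_1,\dots,b_M),\qquad K^\pm=\operatorname{conv}(\pm b_1,\dots,\pm b_M).$$

### Collapsing the face to a point

For the simplex, the following identity is due to Hug–Munsonius–Reitzner [14]; see also [15]. Leroux [18] combines the same projection with Wendel-type bounds when $N<2n$.

**Lemma 1.** $p^+=\mathbb P(X\in K^+)$ *and* $p^\pm=\mathbb P(X\in K^\pm)$.

*Proof.* Say that a face $F$ of $Q$ *survives* if some linear functional is constant on $AF$ and strictly smaller at the images of all vertices outside $F$. Otherwise $F$ is *lost*.

Almost surely, any $n+1$ of the points $\pm a_i$ with distinct indices are affinely independent. In the cross-polytope case, no supporting hyperplane of $AQ$ contains a pair $\pm a_i$, because $0$ is an interior point. So the $(k-1)$-faces of $AQ$ correspond bijectively to the surviving $(k-1)$-faces of $Q$. By symmetry, $p$ is the probability that $F=\operatorname{conv}(e_1,\dots,e_k)$ is lost.

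Condition on the differences $a_i-a_1$, $2\le i\le k$, and project orthogonally onto their $d$-dimensional orthogonal complement $W$. The points $a_1,\dots,a_k$ all have the same image as their mean. The mean is $N(0,I_n/k)$ and is independent of the differences, being uncorrelated with them. We may therefore identify this common image with $X$, and the images of $a_{k+1},\dots,a_N$ with $b_1,\dots,b_M$.

The functionals constant on $AF$ are $\langle y,\cdot\rangle$ with $y\in W$. For the simplex, $F$ survives exactly when some such $y$ has $\langle y,X\rangle>\max_j\langle y,b_j\rangle$, that is, when $X\notin K^+$. For the cross-polytope the condition is $\langle y,X\rangle>\max_j|\langle y,b_j\rangle|$, which already implies $\langle y,X\rangle>\langle y,-X\rangle$. Such a $y$ exists exactly when $X\notin K^\pm$. ∎

### The polytope has small volume

Let $\kappa_d=\pi^{d/2}/\Gamma(d/2+1)$ be the volume of the unit ball. We sum over facets in the manner of Efron [9]. Formula (2) below is equivalent to one of Kabluchko–Zaporozhets [16]. Kur and Pathak [17] use the facets of $K^\pm$ to study $\ell_1$ interpolation of noisy data.

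**Lemma 2.** $\mathbb E\operatorname{vol}K^\pm\le\kappa_dR^d$, *where* $R^2=2\log(M/d)+5$.

*Proof.* Decompose $K^\pm$ into simplices with apex $0$, one over each facet. There are $2^d\binom Md$ candidate facets, and by symmetry all contribute equally to the expectation.

Let $V$ be the volume of $\operatorname{conv}(0,b_1,\dots,b_d)$. Let $H$ be the distance from $0$ to the hyperplane through $b_1,\dots,b_d$. These points span a facet when all the other $b_j$ lie between that hyperplane and its negative. Thus
$$\mathbb E\operatorname{vol}K^\pm=2^d\binom Md\,\mathbb E\bigl[V\,(1-q(H))^{M-d}\bigr].$$

By the base-times-height formula, $V$ is $H$ times a function of the differences $b_i-b_1$. As in Lemma 1, $H$ is independent of these differences and is distributed as $|g|/\sqrt d$. So weighting by $V/\mathbb EV$ gives $H$ the density $d\cdot h\,e^{-dh^2/2}$ on $(0,\infty)$.

Gram–Schmidt and the identity $\mathbb E\chi_j=j\kappa_j/(\sqrt{2\pi}\,\kappa_{j-1})$ give
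$$\mathbb EV=\frac1{d!}\prod_{j=1}^d\mathbb E\chi_j=\kappa_d(2\pi)^{-d/2}.$$
Therefore
$$\frac{\mathbb E\operatorname{vol}K^\pm}{\kappa_d}=d\binom Md\int_0^\infty h\,(2\varphi(h))^d\,(1-q(h))^{M-d}\,\mathrm dh.\tag{2}$$

Split the integral at $s=\sqrt{2\log(eM/d)}$. On $h\ge s$, drop the last factor. This range contributes at most
$$\binom Md(2\varphi(s))^d\le(eM/d)^de^{-ds^2/2}=1.$$

For the other range, put $\lambda=2\varphi(h)/q(h)=\mathbb E[g\mid g>h]$. Then
$$\lambda^2\le\mathbb E[g^2\mid g>h]=1+h\lambda\le1+\tfrac12(h^2+\lambda^2),$$
so $\lambda^2\le h^2+2$. For $h\le s$ this gives $h(2\varphi)^{d-1}\le(s^2+2)^{d/2}q^{d-1}$. Since $q'=-2\varphi$, the range $h\le s$ contributes at most
$$(s^2+2)^{d/2}\cdot d\binom Md\int_0^1q^{d-1}(1-q)^{M-d}\,\mathrm dq=(s^2+2)^{d/2}.$$
Finally, $1+(s^2+2)^{d/2}\le(s^2+3)^{d/2}=R^d$ because $d\ge2$. ∎

### The polytope contains a given short vector

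Bounds of the following kind for general distributions appear in [13].

**Lemma 3.** *If $x\in\mathbb R^d$ is fixed and $|x|\le r$, then $\mathbb P(x\notin K^+)\le2^de^{-Mq(r)/8}$.*

*Proof.* The probability in Wendel's formula is at most
$$2^{1-m}\sum_{i=0}^{m-1}2^{D-1-i}\binom{m-1}i=2^{D-1}(3/4)^{m-1}\le2^D(3/4)^m.$$
The final bound also covers $m=0$.

Rotate so that $x=|x|e_1$. Split the $b_j$ into two groups according to whether their first coordinate exceeds $|x|$. If the convex hull of each group meets the axis $\mathbb Re_1$, then $x$ lies between two points of $K^+$, so $x\in K^+$.

The size $m$ of either group is binomial, with $M$ trials and success probability at least $q(r)/2$. Condition on the first coordinates and apply Wendel's bound to the other $d-1$ coordinates. The hull of the group misses the axis with probability at most
$$2^{d-1}\,\mathbb E(3/4)^m\le2^{d-1}(1-q(r)/8)^M\le2^{d-1}e^{-Mq(r)/8}.$$
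Add the bounds for the two groups. ∎

### Comparison with a ball

Let $B$ be the centred ball of radius $R$. Let $\gamma$ be the density of $X$, and $\gamma_0$ its value on $\partial B$. Since $\gamma\ge\gamma_0$ inside $B$ and $\gamma\le\gamma_0$ outside,
$$(\mathbf 1_{K^\pm}-\mathbf 1_B)(\gamma-\gamma_0)\le0\quad\text{everywhere}.$$
Integrate over $\mathbb R^d$ and take expectations. Since $X$ is independent of $K^\pm$, Lemmas 1 and 2 give
$$p^\pm-\mathbb P(X\in B)\le\gamma_0\bigl(\mathbb E\operatorname{vol}K^\pm-\operatorname{vol}B\bigr)\le0.$$
As $k|X|^2$ has the $\chi_d^2$ distribution, this is the upper bound in Theorem 1.

The middle inequality follows from $K^+\subseteq K^\pm$. For the lower bound, condition on $X$ and apply Lemma 3 on the event $|X|\le r$. ∎

## 3. The thresholds

### Proof of Theorem 2

Fix $0<u<v$. We claim that if $L$ is large enough, depending only on $u$ and $v$, then
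$$t\le u\quad\Longrightarrow\quad p\le G_d(v),\qquad f\le e^{vd/2},\qquad d\ge n/2;\tag{3}$$
$$t\ge v\quad\Longrightarrow\quad p\ge(1-e^{-n})\,G_n(u),\qquad f\ge e^{un/2}.\tag{4}$$
We use the standard bounds $(N/k)^k\le f\le(2eN/k)^k$.

Suppose $t\le u$. Then $k/n\le u/(2L)$, so $k/n\to0$ and $d/n\to1$ uniformly as $L\to\infty$. Also
$$\frac{kR^2}n\le t+\frac kn\Bigl(2\log\frac nd+5\Bigr),\qquad \frac{2\log f}n\le t+\frac{2k}n\log\frac{2en}k.$$
Both right sides are at most $u+o(1)$, hence at most $vd/n$ for large $L$. Theorem 1 now gives (3).

Suppose $t\ge v$, and take $r^2=2Lu/v$. Then $kr^2\ge un$ and $d\le n$, so $\mathbb P(\chi_d^2\le kr^2)\ge G_n(u)$. For large $L$ we have $M\ge N/2$, and $\log q(r)\sim-r^2/2$ gives
$$Mq(r)\ge\tfrac12\,n\,e^{(1-u/v-o(1))L}\ge16n.\tag{5}$$
Thus $2^de^{-Mq(r)/8}\le e^{-n}$. Together with Theorem 1 and $f\ge(N/n)^k=e^{tn/2}$, this gives (4).

It remains to choose $u,v$ and apply (1).

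(a) Take $u=1-\varepsilon$ and $v=1-\varepsilon/2$ in (3). Then $G_d(v)$ is exponentially small in $n$.

(b) Take $u=1+\varepsilon/2$ and $v=1+\varepsilon$ in (4). Then $G_n(u)$ is exponentially close to 1.

(c) Take $u=(1-\varepsilon)/e$ and $v=(1-\varepsilon/2)/e$ in (3). Then
$$\Delta=fp\le e^{vd/2}G_d(v)=(ev)^{d/2}e^{o(d)}=(1-\varepsilon/2)^{d/2}e^{o(d)}.$$

(d) Take $u=(1+\varepsilon/2)/e$ and $v=(1+\varepsilon)/e$ in (4). Then
$$\Delta\ge(1-e^{-n})\,e^{un/2}G_n(u)=(1+\varepsilon/2)^{n/2}e^{o(n)}.\qquad∎$$

### Proof of Theorem A

Let $t_*=1$ in the weak case and $t_*=1/e$ in the strong case.

*Part 1.* Fix $\varepsilon\in(0,1/2)$, take $\delta<\min(1/C,1/e)$, and let $n/N\to\delta$. Put $\rho_0=t_*/(2|\log\delta|)$.

For large $n$, every dimension $j<(1-2\varepsilon)\rho_0n$ gives $t\le(1-\varepsilon)t_*$ with $k=j+1$. So (a) or (c) gives survival, uniformly in $j$. On the other hand, $k=\lfloor(1+2\varepsilon)\rho_0n\rfloor$ gives $t\ge(1+\varepsilon)t_*$, so (b) or (d) gives loss.

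Hence the threshold lies between $(1-2\varepsilon)\rho_0$ and $(1+2\varepsilon)\rho_0$. As $\varepsilon$ is arbitrary, all four asymptotic formulas follow.

*Part 2.* We may assume $\varepsilon<1$. By Part 1 and $L=o(n)$, every $j<(1-\varepsilon)\rho(n/N)n$ gives, with $k=j+1$ and $n$ large,
$$t\le(1-\varepsilon+o(1))\,t_*+2L/n\le(1-\varepsilon/2)\,t_*.$$
So (a) or (c) applies uniformly in $j$. In the strong case, the expected total number of lost faces in these dimensions is at most $ne^{-cn}$. By Markov's inequality, none is lost with probability at least $1-ne^{-cn}$. ∎

**Remark.** Part 1 bounds the regions of survival and loss directly. The existence of a sharp transition at each fixed $\delta$, and the implicit formulas for its location in [5, 6, 7, 22], are neither used nor reproved. All results also hold for uniformly random orthogonal projections, since the face numbers of $AQ$ depend only on $\ker A$.

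## 4. Supplement: the constant $2e$ is sharp with high probability

This section is not needed for Theorem A. Above the strong threshold, [7] shows that the *expected* number of lost faces diverges. That alone does not show that a face is likely to be lost. I have not found a proof of the following in the literature.

**Theorem 3.** *Fix $\varepsilon>0$. If $n\to\infty$, $N/n\to\infty$ and $t\ge(1+\varepsilon)/e$, then $\mathbb P\bigl(f_{k-1}(AQ)<f_{k-1}(Q)\bigr)\to1$ for both polytopes.*

If also $\log N=o(n)$, it follows that the largest $k$ for which all faces with at most $k$ vertices survive is $(1+o(1))\,n/(2e\log(N/n))$ in probability.

We combine a second moment bound with concentration, a device due to Frieze [11]. A related second moment computation appears in Gamarnik–Zadik [12]. We use the Gaussian concentration inequality: a 1-Lipschitz function $Y$ of a standard Gaussian vector satisfies $\mathbb P(|Y-\mathbb EY|\ge s)\le2e^{-s^2/2}$.

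*Proof.* By Theorem 2(b) we may assume $t\le2$, so $k=o(n)$. Choose $k$ disjoint blocks of $\ell=\lfloor N/(2k)\rfloor$ columns. Put $\Lambda=e^{n/(2e)}$. For large $n$ we have $\ell\ge N/n$, so $\ell^k\ge e^{tn/2}\ge\Lambda$.

For a set $S$ with one index from each block, let $Z_S=k^{-1/2}\sum_{i\in S}a_i$. Call $S$ *short* if $|Z_S|^2\le n/e$. By (1), this has probability $\Lambda^{-1}e^{o(n)}$.

*Step 1: pairs.* If $|S\cap S'|=\alpha k$, we claim that
$$\mathbb P(S\text{ and }S'\text{ are short})\le\Lambda^{\alpha-2}.\tag{6}$$
For $\theta>0$, Markov's inequality applied to $\exp(-\theta(|Z_S|^2+|Z_{S'}|^2)/2)$ bounds this probability by
$$e^{\theta n/e}\bigl[(1+\theta(1+\alpha))(1+\theta(1-\alpha))\bigr]^{-n/2}.$$
Take $\theta=(e-1)/(1+\alpha)$ and put $w=(1-\alpha)/(1+\alpha)\in[0,1]$. The bound becomes $\Lambda^{\alpha-2}e^{-n\psi(w)/2}$, where
$$\psi(w)=\log(1+(e-1)w)-\Bigl(1-\frac1e\Bigr)w-\frac{2w}{e(1+w)}.$$
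We have $\psi(0)=\psi(1)=0$. Since $1+(e-1)w\le e(1+w)/2$ and $(e-1)^2>e$,
$$\psi''(w)=\frac4{e(1+w)^3}-\frac{(e-1)^2}{(1+(e-1)w)^2}<0.$$
So $\psi\ge0$ on $[0,1]$, which proves (6).

*Step 2: a face with a short centroid.* For independent uniform $S,S'$, the overlap $J=|S\cap S'|$ is binomial with parameters $k$ and $1/\ell$. Hence
$$\mathbb E\Lambda^{J/k}\le\mathbb E\ell^J\le2^k=e^{o(n)}.$$
By (6), the number $U$ of short sets satisfies
$$\mathbb P(U>0)\ge(\mathbb EU)^2/\mathbb EU^2\ge e^{-o(n)}.$$

The function $Y=\min_S|Z_S|$ is 1-Lipschitz in the entries of $A$, and $U>0$ means $Y\le\sqrt{n/e}$. Concentration therefore forces $\mathbb EY\le\sqrt{n/e}+o(\sqrt n)$. Applied again, it gives $Y^2\le(1+\varepsilon/2)n/e$ with probability tending to 1. On this event, the centroid $x=Z_S/\sqrt k$ of the minimizing set satisfies
$$|x|^2\le r^2:=2L\,\frac{1+\varepsilon/2}{1+\varepsilon}.$$

*Step 3: this face is lost.* At least $N/2$ columns lie outside the blocks, and they are independent of $x$. Apply Lemma 3 in dimension $n$, with the estimate (5). With conditional probability at least $1-e^{-n}$, their convex hull contains $x$. No linear functional can then be strictly smaller on all those columns than at $x$. So $\operatorname{conv}(e_i:i\in S)$ is lost, both in the simplex and in the cross-polytope. ∎
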